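# A short construction of Schauder frames of discrete translates in $L^p(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev proved that for $p>(1+\sqrt5)/2$ the space $L^p(\mathbb R)$ has a Schauder frame of translates $g(x-\lambda_n)$, where $g\ge0$, the sequence $(\lambda_n)$ is uniformly discrete, and $|\lambda_n|=n+o(1)$. We give a short self-contained proof. The generator is defined in advance, as a Riesz product smoothed by a Gaussian, and does not depend on $p$. With a different order of summation, the construction gives Schauder frames of uniformly discrete translates for every $p>1$.

## 1. Introduction

Write $T_sg(x)=g(x-s)$ and $\phi=(1+\sqrt5)/2$. A real sequence $(\lambda_n)$ is *uniformly discrete* if $\inf_{n\ne m}|\lambda_n-\lambda_m|>0$. A sequence $(x_n)$ in a Banach space, together with continuous linear functionals $(x_n^*)$, is a *Schauder frame* if $x=\sum_n x_n^*(x)x_n$ for every $x$. Scalars may be real or complex.

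### Known results

Odell, Sari, Schlumprecht and Zheng [OSSZ, Problem 4.4] asked whether $L^p(\mathbb R)$ has a Schauder frame of uniformly discrete translates of one function.

- For $p=1$ the answer is no, since such a system cannot be complete [BOU].
- For $p>2$, Freeman, Odell, Schlumprecht and Zsák [FOSZ] constructed such frames, even unconditional ones.
- Lev and Tselishchev settled $p=2$ in [LT1]. In [LT2, Theorems 1.1 and 5.1] they settled all $p>\phi$, with $|\lambda_n|=n+o(1)$ and a nonnegative generator. Bochkov [B] showed that their key lemma fails for $p<\phi$.
- Freeman, Liehr and Taylor [FLT] recently constructed Schauder *bases* of translates for $2\le p<\infty$.

To my knowledge, [LT2] contains the only proof that reaches below $p=2$, and the question has remained open for $1<p\le\phi$.

### What is new

Our main purpose is a simpler proof of the theorem of [LT2], including nonnegativity. It comes out in a slightly stronger form, with one entire generator for all $p>\phi$.

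**Theorem A.** *There is a strictly positive function $g$ on $\mathbb R$, the restriction of an entire function, with the following property. For every $\phi<p<\infty$ we have $g\in L^p(\mathbb R)$, and there are a uniformly discrete real sequence $(\lambda_n)_{n\ge1}$ with $|\lambda_n|=n+o(1)$ and functionals $g_n^*\in (L^p(\mathbb R))^*$ such that*
$$
f=\sum_{n=1}^\infty g_n^*(f)\,T_{\lambda_n}g\qquad\text{in norm, for every } f\in L^p(\mathbb R). \tag{1}
$$

The proof in [LT2] starts from a separate completeness theorem [L], which rests on a theorem of Landau. It then modifies the generator infinitely often, in a space of distributions, by means of a localization lemma. Each modification must preserve completeness and all earlier approximations. Nonnegativity requires new versions of both the localization lemma and the completeness theorem [LT3].

We use neither of these two results, and we never modify the generator. Completeness follows from the analyticity of the Gaussian. The frame comes from averaging distant copies of $g$, whose partial sums need only a crude bound. The whole proof is in Sections 2–4. Besides basic Fourier analysis, it uses only the Hahn–Banach theorem and the existence of a Schauder basis in $L^p$.

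A short addition, in Section 5, answers the frame question of [OSSZ] for all remaining exponents.

**Theorem B.** *With another function $g$, Theorem A holds for every $1<p<\infty$, provided the series (1) is summed in a suitable order, independent of $f$. In particular, $L^p(\mathbb R)$ has a Schauder frame of uniformly discrete translates of a positive function for every $1<p<\infty$.*

We do not decide whether the natural order of summation in (1) is possible for $1<p\le\phi$.

### Borrowed ideas

Repeating an approximation many times with small weights is the device of Freeman, Powell and Taylor [FPT, Section 4], whose frames repeat translates. Products with separated spectra come from [KO] and [LT2]. The perturbation of a basis is used as in [LT1, LT2]. The polynomials in Lemma 2 are variants of those in [LT2, Section 5] and [LT3, Section 5]. The latter paper, which concerns completeness, also uses Fejér means and a separate dilation for each translate. Everything we need from these sources is proved below.

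Throughout, $1<p<\infty$ and $\|\cdot\|$ is the norm of $L^p(\mathbb R)$.

## 2. From copies of $g$ to a frame

Given $g\in L^p(\mathbb R)$, a *block* is a finite sum $B=\sum_{n\in S}a_nT_ng$ whose terms are written in a specified order. Let $\|B\|_{\max}$ be the largest norm of its initial partial sums, including $B$ itself.

**Lemma 1.** *Suppose that*

1. *for every nonempty open interval $I$, the translates $T_sg$, $s\in I$, span a dense subspace of $L^p(\mathbb R)$;*
2. *there are blocks $B_j=\sum_{n\in S_j}a_nT_ng$, with pairwise disjoint sets $S_j\subset\mathbb Z$, such that $\|B_j-g\|\to0$ and $\|B_j\|_{\max}=o(j)$.*

*Then there are numbers $s_j\to1$, with $|s_j-1|<1/4$, such that the translates $T_{n+s_j}g$ $(j\ge1,\ n\in S_j)$, listed block after block, form a Schauder frame with suitable functionals.*

*Proof.* Fix a normalized Schauder basis $(e_k)$ of $L^p(\mathbb R)$, with coefficient functionals $e_k^*$. Choose $0<\eta_k<1/2$ with $\sum_k\eta_k\|e_k^*\|<1$. Any sequence $(y_k)$ with $\|y_k-e_k\|<\eta_k$ is again a basis, because the operator $f\mapsto f+\sum_ke_k^*(f)(y_k-e_k)$ is invertible and maps $e_k$ to $y_k$.

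We choose $y_1,y_2,\dots$ in turn. At step $k$, the first hypothesis gives
$$
x=\sum_{i=1}^rc_iT_{\sigma_i}g,\qquad \|x-e_k\|<\eta_k,\qquad|\sigma_i-1|<\frac1{4k}.
$$
Put $C=\sum_{i=1}^r|c_i|$ and extend $(c_i)$ and $(\sigma_i)$ to $r$-periodic sequences. For a positive integer $N$, set
$$
J_k=\{rN+1,\dots,2rN\},\qquad y_k=\frac1N\sum_{j\in J_k}c_jT_{\sigma_j}B_j. \tag{2}
$$
Expand each $B_j$ in its given order, so that (2) becomes an ordered sum of multiples of translates of $g$.

This sum consists of $N$ rounds of $r$ blocks. If every $B_j$ were equal to $g$, each round would contribute $x/N$. Hence the sum of the first $m\le N$ rounds differs from $(m/N)x$ in norm by at most
$$
C\max_{j\in J_k}\|B_j-g\|.
$$
An unfinished round, stopped at any term, has norm at most
$$
\frac CN\max_{j\in J_k}\|B_j\|_{\max}.
$$
By the second hypothesis, both quantities tend to $0$ as $N\to\infty$. Also $\|x\|<3/2$. So we can fix $N$ such that $J_k$ lies to the right of $J_1,\dots,J_{k-1}$, $\|y_k-e_k\|<\eta_k$, and all partial sums of the expanded sum (2) have norm at most $2$. Put $s_j=\sigma_j$ and $w_j=c_j/N$ for $j\in J_k$.

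Let $y_k^*$ be the coefficient functionals of the basis $(y_k)$. For $j\in J_k$ and $n\in S_j$, assign to $T_{n+s_j}g$ the functional $w_ja_ny_k^*$. If $j$ lies in no $J_k$, put $s_j=1$ and use zero functionals.

Every partial sum of the resulting series for $f$ has the form
$$
\sum_{i<k}y_i^*(f)\,y_i+y_k^*(f)\,z,\qquad\|z\|\le2,
$$
where $k\to\infty$ along the series. The first part tends to $f$. The second tends to $0$, because $y_k^*(f)y_k\to0$ and $\|y_k\|>1/2$. ∎

## 3. The generator

For a $1$-periodic function $R(t)=\sum_n\widehat R(n)e^{2\pi int}$ with absolutely summable coefficients, write
$$
|R|_q=\Big(\sum_n|\widehat R(n)|^q\Big)^{1/q},\qquad [R]=\sum_n\widehat R(n)\,T_n .
$$
Thus $[R]$ is an operator on $L^p(\mathbb R)$ of norm at most $|R|_1$. Let $\chi$ be the indicator function of $[0,1)$. We have
$$
[RS]=[R][S],\qquad \|[R]\chi\|=|R|_p\le |R|_1,\qquad |RS|_p\le|R|_p\,|S|_1 .
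$$
All periodic functions below have real Fourier coefficients.

**Lemma 2.** *For $0<h\le1/4$ and $\varepsilon>0$ there are trigonometric polynomials $F$ and $Q$ such that*

- (i) *$F>0$, $\widehat F\ge0$, $\widehat F(0)=1$, and $|F|_q^q\le1+4^qh^{q-1}$ for all $1\le q<\infty$;*
- (ii) *$\widehat Q(0)=1$, $|\widehat Q(n)|\le1$ for all $n$, and $|Q|_1\le2/h$;*
- (iii) *$|FQ|_1<\varepsilon$.*

*Proof.* The triangle function $\Delta_h(t)=\max\{0,\,1-\operatorname{dist}(t,\mathbb Z)/h\}$ satisfies $0\le\widehat\Delta_h(n)\le\widehat\Delta_h(0)=h$ and $\sum_n\widehat\Delta_h(n)=1$. Put $a=(1-h)/2$ and
$$
F_0(t)=1+2\Delta_h(t)-\Delta_h(t-a)-\Delta_h(t+a),\qquad Q_0(t)=\frac2h\,\Delta_{h/2}\Big(t-\frac12\Big).
$$
The two subtracted triangles add up to a trapezoid of height $1$. Modulo $1$, its top is the interval $[a,1-a]$. This interval is the support of $Q_0$, and $\Delta_h$ vanishes on it. Hence $F_0\ge0$ and $F_0Q_0=0$.

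The $n$th coefficient of $F_0-1$ is $2(1-\cos2\pi na)\widehat\Delta_h(n)$. It vanishes for $n=0$ and always lies between $0$ and $4\widehat\Delta_h(n)$. So $F_0$ satisfies (i) apart from strict positivity. Clearly $Q_0$ satisfies (ii).

Let $F$ and $Q$ be Fejér means of $F_0$ and $Q_0$. This preserves all the conditions on the coefficients. It makes $F$ strictly positive, since the Fejér kernel is positive almost everywhere. The means converge in the norm $|\cdot|_1$, so (iii) holds if their order is large enough. ∎

Now fix numbers $0<h_j\le1/4$ and $\varepsilon_j>0$ with
$$
\sum_j h_j^{\,p-1}<\infty. \tag{3}
$$
Let $F_j,Q_j$ be given by Lemma 2 for $h_j,\varepsilon_j$, and let $d_j\ge1$ bound their degrees. By (i) and (3),
$$
|F_j|_p\ge1,\qquad M:=\prod_j|F_j|_p<\infty .
$$

Set $\nu_1=4$ and $\nu_{j+1}=5d_j\nu_j$. The finite sums $\sum_jm_j\nu_j$ with integer digits $|m_j|\le2d_j$ are all distinct. Indeed, if two were equal, then at the first index $j$ where the digits differ, their difference would be a nonzero multiple of $5d_j$ of modulus at most $4d_j$.

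Consequently, for trigonometric polynomials $R_j$ of degree at most $2d_j$,
$$
\Big|\prod_{j\le k}R_j(\nu_jt)\Big|_p=\prod_{j\le k}|R_j|_p, \tag{4}
$$
and the constant coefficient of the product is $\prod_{j\le k}\widehat R_j(0)$.

Define
$$
W_k(t)=\prod_{j\le k}F_j(\nu_jt),\qquad v_k=[W_k]\chi .
$$
Since $\widehat F_j\ge0$ and $\widehat F_j(0)=1$, we have $\chi\le v_1\le v_2\le\cdots$. By (4), $\|v_k\|\le M$. So $v_k$ converges, pointwise and in $L^p$, to a function $v$. Our generator is
$$
g=G*v,\qquad G(x)=e^{-\pi x^2}.
$$
Clearly $g>0$ and $\|g\|\le M$. The convolution of $G$ with a bounded function extends to an entire function. This applies to $g$, since $v\in L^p$ is constant on each interval $[n,n+1)$ and is therefore bounded. The definition of $g$ involves $(h_j)$ and $(\varepsilon_j)$, but not $p$.

**Lemma 3.**

(a) *If $R$ is a trigonometric polynomial of degree at most $d_j$, then $\|[R(\nu_jt)]g\|\le M\,|RF_j|_p$.*

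(b) *For every nonempty open interval $I$, the translates $T_sg$, $s\in I$, span a dense subspace of $L^p(\mathbb R)$.*

*Proof.* (a) For $k\ge j$, (4) gives
$$
\|[R(\nu_jt)]v_k\|=|RF_j|_p\prod_{i\le k,\ i\ne j}|F_i|_p\le M\,|RF_j|_p .
$$
Let $k\to\infty$ and convolve with $G$. This convolution commutes with translations and does not increase the norm.

(b) Let $\psi\in L^{p'}(\mathbb R)$, $p'=p/(p-1)$, annihilate $T_sg$ for all $s\in I$. By the Hahn–Banach theorem it suffices to show that $\psi=0$.

The function $b(s)=\int\psi\,T_sv$ is bounded and continuous, and $(G*b)(s)=\int\psi\,T_sg$. Thus $G*b$ is entire and vanishes on $I$, so it vanishes identically. The Fourier transform of $G$ is smooth and has no zeros, so $b=0$. Hence $\psi$ annihilates the closed span $V$ of all translates of $v$.

We claim that $\chi\in V$. Since $W_k>0$, the function $1/W_k$ is smooth. Its Fourier series therefore converges absolutely, and $[1/W_k]v\in V$. For $l>k$ the polynomial $W_l/W_k$ has constant coefficient $1$, so (4) gives
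$$
\|[1/W_k]v-\chi\|^p=\lim_{l\to\infty}|W_l/W_k-1|_p^p=\prod_{j>k}|F_j|_p^p-1 .
$$
The right side tends to $0$ as $k\to\infty$, which proves the claim.

As $V$ is translation invariant, $\int_s^{s+1}\psi=0$ for every $s$. Differentiation shows that $\psi$ is $1$-periodic almost everywhere. Since $p'<\infty$, it follows that $\psi=0$. ∎

## 4. Proof of Theorem A

Take
$$
h_j=\tfrac14\,j^{-\phi},\qquad\varepsilon_j=1/j,
$$
and let $p>\phi$. Condition (3) holds because $\phi(p-1)>\phi(\phi-1)=1$.

**The frame.** Since $\widehat Q_j(0)=1$, we can define blocks
$$
B_j=g-[Q_j(\nu_jt)]g=-\sum_{0<|m|\le d_j}\widehat Q_j(m)\,T_{m\nu_j}g .
$$
Their index sets $S_j=\{m\nu_j:0<|m|\le d_j\}$ are disjoint subsets of $4\mathbb Z$. The map $n\mapsto|n+1|$ sends $4\mathbb Z$ injectively into the positive integers. We order each $S_j$ by increasing $|n+1|$.

By Lemma 3(a) and (iii), $\|B_j-g\|\le M/j\to0$.

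Every partial sum of $B_j$ equals $-[R(\nu_jt)]g$, where $R$ consists of some of the terms of $Q_j$. By (ii), $|R|_p^p\le|Q_j|_1\le8j^\phi$. By (i), $|F_j|_1\le5$. Lemma 3(a) therefore gives
$$
\|B_j\|_{\max}\le5M\,(8j^\phi)^{1/p}=o(j),
$$
because $p>\phi$. Together with Lemma 3(b), this verifies the hypotheses of Lemma 1. We obtain a Schauder frame $T_{n+s_j}g$ $(j\ge1,\ n\in S_j)$.

**The indexing.** Since $d_j\nu_j+1<\nu_{j+1}-1$, the integers $|n+1|$ increase strictly along the whole frame. For $n\in S_j$ put
$$
\lambda_{|n+1|}=n+s_j,
$$
and let $g^*_{|n+1|}$ be the corresponding functional. For every other positive integer $l$ put $\lambda_l=l$ and $g_l^*=0$. This only inserts zero terms into the frame expansion, so (1) holds.

Since $s_j\to1$ and $|s_j-1|<1/4$, the numbers $|\lambda_l|-l$ tend to $0$ and have modulus less than $1/4$. In particular, $|\lambda_l-\lambda_{l'}|>1/2$ for $l\ne l'$. ∎

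*Remark.* The role of the golden ratio is now visible. With $h_j=j^{-\beta}/4$, condition (3) asks for $\beta(p-1)>1$, and the bound on the blocks asks for $\beta<p$. Such a $\beta$ exists exactly when $p(p-1)>1$.

## 5. Proof of Theorem B

In Section 4, $k$ factors of the product gave $k$ approximate copies of $g$. Composing the corresponding operators gives exponentially many copies, while the bounds for their partial sums only add up.

Construct $g$ as in Section 3 with
$$
h_j=\tfrac14\,2^{-j/4},\qquad\varepsilon_j=4^{-j}h_1h_2\cdots h_j .
$$
Now (3) holds for every $p>1$. For a finite set $A$ of positive integers put
$$
B_A=\Big[\prod_{j\in A}\big(1-Q_j(\nu_jt)\big)\Big]g,\qquad S_A=\Big\{\sum_{j\in A}m_j\nu_j:\ 0<|m_j|\le d_j\Big\},
$$
with $B_\varnothing=g$ and $S_\varnothing=\{0\}$. Then $B_A$ is a linear combination of the translates $T_ng$, $n\in S_A$. The sets $S_A\subset4\mathbb Z$ are pairwise disjoint, by the uniqueness of digits proved in Section 3.

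If $k=\max A$ and $A'=A\setminus\{k\}$, then
$$
B_A=-\sum_{0<|m|\le d_k}\widehat Q_k(m)\,T_{m\nu_k}B_{A'} . \tag{5}
$$
We order the terms of $B_A$ recursively: first by increasing $m$ in (5), and for each $m$ in the order of $B_{A'}$.

**Distance to $g$.** We have
$$
B_A-B_{A'}=-\Big[\prod_{j\in A'}\big(1-Q_j(\nu_jt)\big)\Big]\,[Q_k(\nu_kt)]g .
$$
Since $|1-Q_j|_1\le2/h_j$, Lemma 3(a) and (iii) give
$$
\|B_A-B_{A'}\|\le M\varepsilon_k\prod_{j<k}\frac2{h_j}\le M2^{-k}.
$$
By induction, for every finite $A$,
$$
\|B_A-g\|\le M\sum_{j\in A}2^{-j},\qquad\text{and hence}\qquad\|B_A\|\le2M. \tag{6}
$$

**Partial sums.** A partial sum of $B_A$ consists of some complete summands of (5) and an initial part of at most one more. By (ii) and (6),
$$
\|B_A\|_{\max}\le|Q_k|_1\,\|B_{A'}\|+\|B_{A'}\|_{\max}\le\frac{4M}{h_k}+\|B_{A'}\|_{\max}.
$$
Therefore
$$
\|B_A\|_{\max}\le M+4M\sum_{j\le k}h_j^{-1}=O(2^{k/4}),\qquad k=\max A. \tag{7}
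$$

**Counting.** List the nonempty finite sets with $\min A>\frac12\max A$ as $A_1,A_2,\dots$, in order of nondecreasing maximum. Exactly $2^{\lceil k/2\rceil-1}$ of them have maximum $k$. In particular $\min A_i\to\infty$, so $\|B_{A_i}-g\|\to0$ by (6).

If $\max A_i=k\ge2$, then all the listed sets with maximum $k-1$ precede $A_i$. Hence $i\ge2^{(k-3)/2}$, and (7) gives
$$
\|B_{A_i}\|_{\max}=O(\sqrt i\,)=o(i).
$$
Lemmas 1 and 3(b) now yield a Schauder frame $T_{n+s_i}g$ $(i\ge1,\ n\in S_{A_i})$.

Define $\lambda_l$ and $g_l^*$ as in Section 4. As there, $(\lambda_l)$ is uniformly discrete and $|\lambda_l|=l+o(1)$. The indices $|n+1|$ along the frame are still distinct, although they need not increase. Insert the unused indices, whose functionals are zero, one after each term of the frame. This gives an ordering of all the positive integers in which (1) holds for every $f\in L^p(\mathbb R)$. ∎

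## References

[B] I. Bochkov, *Localization of trigonometric polynomials and the Lev–Tselishchev lemma*, arXiv:2507.01521.

[BOU] J. Bruna, A. Olevskii, A. Ulanovskii, *Completeness in $L^1(\mathbb R)$ of discrete translates*, Rev. Mat. Iberoam. 22 (2006), 1–16.

[FLT] D. Freeman, L. Liehr, M. A. Taylor, *Structured coordinate systems in $L^p(\mathbb R)$*, arXiv:2610.18709.

[FOSZ] D. Freeman, E. Odell, Th. Schlumprecht, A. Zsák, *Unconditional structures of translates for $L_p(\mathbb R^d)$*, Israel J. Math. 203 (2014); arXiv:1209.4619.

[FPT] D. Freeman, A. M. Powell, M. A. Taylor, *A Schauder basis for $L_2$ consisting of non-negative functions*, Math. Ann. 381 (2021); arXiv:2003.09576.

[KO] G. Kozma, A. Olevskii, *Menshov representation spectra*, J. Anal. Math. 84 (2001), 361–393.

[L] N. Lev, *Completeness of uniformly discrete translates in $L^p(\mathbb R)$*, J. Anal. Math. 155 (2025), 391–400.

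[LT1] N. Lev, A. Tselishchev, *Schauder frames of discrete translates in $L^2(\mathbb R)$*, arXiv:2312.11039.

[LT2] N. Lev, A. Tselishchev, *Schauder frames of discrete translates in $L^p(\mathbb R)$*, Rev. Mat. Iberoam. 42 (2026), 573–590; arXiv:2402.09915.

[LT3] N. Lev, A. Tselishchev, *Completeness of sparse, almost integer and finite local complexity sequences of translates in $L^p(\mathbb R)$*, arXiv:2502.10041.

[OSSZ] E. Odell, B. Sari, Th. Schlumprecht, B. Zheng, *Systems formed by translates of one element in $L_p(\mathbb R)$*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0906.1162.
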